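# A short proof of the factorization theorem for bilinear operator multipliers into the trace class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Merdy, Todorov and Turowska characterized the completely bounded bilinear module maps $S^2\times S^2\to S^1$ by a factorization property, when the middle von Neumann algebra is injective. We give a short direct proof, for arbitrary Hilbert spaces and with the optimal norm attained. The factors are read off from the diagonal blocks of the Kraus operators of one unital completely positive map. The proof does not use the Sinclair–Smith theorem, Haagerup tensor products or Hilbert $C^*$-modules. We also show that injectivity cannot be dropped, which answers a question of the three authors.

## 1. Introduction

### The theorem

Let $M_j\subset B(H_j)$, $j=1,2,3$, be von Neumann algebras on arbitrary Hilbert spaces. Write $S^1$ and $S^2$ for the trace class and the Hilbert–Schmidt class. Throughout, $x\in S^2(H_1,H_2)$ and $y\in S^2(H_2,H_3)$. A bounded bilinear map
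$$
u\colon S^2(H_2,H_3)\times S^2(H_1,H_2)\to S^1(H_1,H_3)
$$
is *modular* if
$$
u(Ty,SxR)=T\,u(yS,x)\,R\qquad(R\in M_1',\ S\in M_2',\ T\in M_3').
$$
We write $\|u\|_{cb}$ for the completely bounded norm of its linearization
$$
\widetilde u\colon\ \Gamma=\{S^2(H_2,H_3)\}_c\,\widehat\otimes\,\{S^2(H_1,H_2)\}_r\longrightarrow S^1(H_1,H_3).
$$
Here $c$ and $r$ denote the column and row structures, and $\widehat\otimes$ is the operator space projective tensor product. The space $S^1(H_1,H_3)$ is the operator space predual of $B(H_3,H_1)$ under the trace pairing.

For $a\in M_1\overline\otimes M_2^{op}$ and $b\in M_2^{op}\overline\otimes M_3$, the operators $\tau^1_a$ on $S^2(H_1,H_2)$ and $\tau^3_b$ on $S^2(H_2,H_3)$ are determined by linearity and weak* continuity in $a$ and $b$, together with
$$
\tau^1_{R\otimes S}(x)=SxR,\qquad \tau^3_{S\otimes T}(y)=TyS.
$$
A *row* $A=(a_i)_{i\in I}$ and a *column* $B=(b_i)_{i\in I}$ are families for which
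$$
\|A\|^2=\sup_F\Big\|\sum_{i\in F}a_ia_i^*\Big\|<\infty,\qquad
\|B\|^2=\sup_F\Big\|\sum_{i\in F}b_i^*b_i\Big\|<\infty,
$$
where $F$ runs over the finite subsets of $I$.

We abbreviate "completely positive" to cp and "unital completely positive" to ucp. A von Neumann algebra $M\subset B(H)$ is *injective* if there is a ucp projection of $B(H)$ onto $M$.

**Theorem 1** (Le Merdy–Todorov–Turowska [9, Theorem 6.1]).

**(a)** *Let $A=(a_i)_{i\in I}$ be a row in $M_1\overline\otimes M_2^{op}$ and $B=(b_i)_{i\in I}$ a column in $M_2^{op}\overline\otimes M_3$. Then*
$$
u_{A,B}(y,x)=\sum_{i\in I}\tau^3_{b_i}(y)\,\tau^1_{a_i}(x)
$$
*converges absolutely in $S^1(H_1,H_3)$. The map $u_{A,B}$ is modular, and $\|u_{A,B}\|_{cb}\le\|A\|\|B\|$.*

**(b)** *If $M_2$ is injective, every completely bounded modular map $u$ equals $u_{A,B}$ for some such $A,B$ with $\|A\|\|B\|=\|u\|_{cb}$.*

### Previous work

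The case $H_2=\mathbb C$ is the classical description of completely bounded bimodule maps due to Haagerup, Effros–Kishimoto, Smith and Blecher–Smith; see [9, Theorem 1.1]. The only proof of the general case that I know is the one in [9]. It has four stages.

1. Tensor product calculations identify the completely bounded maps $u$ with the elements of $B(H_2)^{op}\overline\otimes\big(B(H_1)\otimes^{w^*h}B(H_3)\big)$.
2. Slice map arguments identify the modular ones with the completely bounded maps $M_{1*}\otimes^hM_{3*}\to M_2^{op}$. This uses the identity $M\overline\otimes E^*=CB(E,M)$ for injective $M$.
3. These maps are factorized by the Sinclair–Smith theorem [12, Theorem 4.4].
4. Weak* limit arguments carry the factorization back to $u$.

Sinclair and Smith proved their theorem using the equivalence of injectivity and semidiscreteness. The shorter proof in [9, Section 5] uses the Christensen–Sinclair factorization theorem, Paschke's self-dual completion of a Hilbert module, and Paschke's structure theorem for self-dual modules [10].

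### What is new

Sections 2–4 prove Theorem 1 without these four stages. We place the adjoint of $u$ in the corner of a ucp map $\Psi$. We then subtract Kraus terms from $\Psi$ until no more can be subtracted. Each Kraus operator is given by a formula that puts it in the right algebra, so no structure theory of modules is needed. Finally, one inequality shows that the Kraus operators are block diagonal and commute with $M_1'$ and $M_3'$. Their blocks are $a_i^*$ and $b_i$.

No result of [9] is used, and the classical case $H_2=\mathbb C$ is not assumed. We use three textbook theorems.

- **Arveson's extension theorem** [11, Theorem 7.5]. A ucp map from an operator system in a unital $C^*$-algebra into $B(K)$ extends to a ucp map on the whole algebra.
- **Stinespring's theorem** [11, Theorem 4.1]. A cp map $\Theta$ from a unital $C^*$-algebra into $B(K)$ has the form $V^*\pi(\cdot)V$, where $\pi$ is a unital $*$-representation and $\|V\|^2=\|\Theta(1)\|$.
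- **The commutation theorem** [14, Theorem IV.5.9]. For von Neumann algebras $M,N$, one has $(M'\overline\otimes N')'=M\overline\otimes N$.

These also underlie the earlier proof. The first two are the standard basis of the representation theory of completely bounded maps, and the third enters through [9, Lemma 2.2(a)].

To unwind the definition of $\|u\|_{cb}$ we also use the basic duality rules [3, Sections 3.2, 3.4, 7.1]: $\|v^*\|_{cb}=\|v\|_{cb}$ and, completely isometrically,
$$
(E\widehat\otimes F)^*=CB(E,F^*),\qquad (\{K\}_r)^*=\{K^*\}_c,\qquad CB(\{H\}_c,\{K\}_c)=B(H,K).
$$

Section 5 is not needed for the proof. It recovers the symbol form of the theorem and shows that injectivity cannot be dropped from (b), a question left open in [9, Remark 6.4].

**Sources of the ideas.** The $2\times2$ construction is Paulsen's off-diagonal technique in its bimodule form; see Suen [13] and [1, 3.6.1]. Lemma 2 is a version of Kraus's decomposition [6] with coefficients in a prescribed algebra. I do not claim that its statement is new: compare Haagerup [4, Proposition 2.1] for finite-dimensional domains. Its proof is a form of Cholesky elimination, and related constructions on separable Hilbert spaces are given by Dahya [2] and Lammert [8]. The argument that a fixed projection commutes with the Kraus operators is familiar from quantum channels; see Kribs [7].

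## 2. The adjoint map, and proof of (a)

Inner products are linear in the first variable, and $\zeta\xi^*$ denotes the operator $h\mapsto\langle h,\xi\rangle\zeta$.

Put $L=\overline{H_2}$. For $S\in B(H_2)$ define $\widehat S\in B(L)$ by $\widehat S\,\overline h=\overline{S^*h}$. We realize $M_2^{op}$ as
$$
N=\{\widehat S:S\in M_2\}\subset B(L).
$$
Then $N'=\{\widehat S:S\in M_2'\}$, and $N$ is injective if and only if $M_2$ is.

For $j=1,3$ put
$$
K_j=S^2(H_2,H_j)=H_j\otimes L,
$$
where $\zeta\xi^*$ is identified with $\zeta\otimes\overline\xi$. Thus $x^*\in K_1$ and $y\in K_3$. We write $d[v]$ for the action of an operator $d$ on a vector $v\in K_j$, to distinguish it from composition. In this notation, $(T\otimes\widehat S)[v]=TvS$.

The algebra $M_1\overline\otimes M_2^{op}=M_1\overline\otimes N$ acts on $K_1$. After flipping the factors, $M_2^{op}\overline\otimes M_3=M_3\overline\otimes N$ acts on $K_3$. We have
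$$
\tau^1_a(x)=\big(a^*[x^*]\big)^*,\qquad \tau^3_b(y)=b[y].\tag{1}
$$
Indeed, these identities hold for elementary tensors, and they extend by linearity and weak* continuity.

For a bounded bilinear map $u$, define $\Phi_u\colon B(H_3,H_1)\to B(K_3,K_1)$ by
$$
\big\langle\Phi_u(z)[y],x^*\big\rangle=\operatorname{tr}\big(z\,u(y,x)\big).\tag{2}
$$
The values of $\Phi_u$ on rank-one operators determine $u$.

**The norm.** The pairing $\operatorname{tr}(vx)=\langle v,x^*\rangle$ identifies the dual of $\{S^2(H_1,H_2)\}_r$ with $\{K_1\}_c$. Hence
$$
\Gamma^*=CB(\{K_3\}_c,\{K_1\}_c)=B(K_3,K_1),
$$
and (2) says that $\Phi_u=\widetilde u^{\,*}$. Therefore
$$
\|\Phi_u\|_{cb}=\|u\|_{cb}.\tag{3}
$$

**Modularity.** By (2),
$$
\begin{aligned}
\operatorname{tr}\big(z\,u(Ty,SxR)\big)&=\big\langle(R\otimes\widehat S)\,\Phi_u(z)\,(T\otimes1)[y],\,x^*\big\rangle,\\
\operatorname{tr}\big(z\,T\,u(yS,x)\,R\big)&=\big\langle\Phi_u(RzT)\,(1\otimes\widehat S)[y],\,x^*\big\rangle.
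\end{aligned}
$$
So $u$ is modular if and only if, for every $z$,
$$
(R\otimes n)\,\Phi_u(z)\,(T\otimes1)=\Phi_u(RzT)\,(1\otimes n)
\qquad(R\in M_1',\ n\in N',\ T\in M_3').\tag{4}
$$

**Proof of Theorem 1(a).** By (1) and the Cauchy–Schwarz inequality,
$$
\sum_i\big\|\tau^3_{b_i}(y)\tau^1_{a_i}(x)\big\|_1
\le\Big(\sum_i\|b_i[y]\|_2^2\Big)^{1/2}\Big(\sum_i\|a_i^*[x^*]\|_2^2\Big)^{1/2}
\le\|A\|\|B\|\,\|x\|_2\|y\|_2.
$$
Also by (1),
$$
\operatorname{tr}\big(z\,\tau^3_{b_i}(y)\tau^1_{a_i}(x)\big)=\big\langle(z\otimes1)b_i[y],\,a_i^*[x^*]\big\rangle.
$$
Regard $A$ and $B$ as row and column operators. Summing over $i$ gives
$$
\Phi_{u_{A,B}}(z)=\sum_i a_i(z\otimes1)b_i=A\,(1_{\ell^2(I)}\otimes z\otimes1_L)\,B,\tag{5}
$$
with convergence in the weak operator topology. This map has completely bounded norm at most $\|A\|\|B\|$. It satisfies (4), because $a_i$ commutes with $M_1'\otimes N'$ and $b_i$ commutes with $M_3'\otimes N'$. By (3), this proves (a). ∎

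## 3. Kraus operators in a prescribed algebra

The next lemma assumes neither injectivity of $N$ nor normality of $\Psi$.

**Lemma 2.** *Let $H$ be a Hilbert space, $N\subset B(L)$ a von Neumann algebra, and*
$$
\mathcal R=B(H)\overline\otimes N=(1\otimes N')'.
$$
*For every ucp map $\Psi\colon B(H)\to\mathcal R$ there is a family $(c_i)_{i\in I}$ in $\mathcal R$ such that*
$$
\sum_i c_i^*(z\otimes1)c_i\le\Psi(z)\quad\text{for every }z\ge0,\tag{6}
$$
$$
\sum_i c_i^*(z\otimes1)c_i=\Psi(z)\quad\text{for every }z\text{ of rank one}.\tag{7}
$$
*The sums converge strongly.*

**Proof.** Write $\operatorname{Ad}_c(z)=c^*(z\otimes1)c$. Call a set $\mathcal C\subset\mathcal R$ *admissible* if $\Psi-\sum_{d\in F}\operatorname{Ad}_d$ is cp for every finite $F\subset\mathcal C$. The empty set is admissible, and so is the union of a chain of admissible sets. By Zorn's lemma there is a maximal admissible set $\mathcal C$. This will be our family.

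For $z\ge0$ the finite partial sums of $\sum_{d\in\mathcal C}\operatorname{Ad}_d(z)$ increase and are bounded by $\Psi(z)$. This gives (6) and, by linearity, strong convergence for every $z$. The remainder
$$
\Theta=\Psi-\sum_{d\in\mathcal C}\operatorname{Ad}_d\colon B(H)\to\mathcal R
$$
is a pointwise strong limit of cp maps, so it is cp. Also $\Theta(1)\le1$. We must show that $\Theta$ vanishes on rank-one operators.

Write $\Theta=V^*\pi(\cdot)V$ by Stinespring's theorem, with $\|V\|\le1$. Fix unit vectors $\xi,\eta\in H$ and define, on the algebraic tensor product of $H$ and $L$,
$$
W(\zeta\otimes\lambda)=\pi(\zeta\xi^*)\,V(\eta\otimes\lambda).
$$
If $\zeta_1,\dots,\zeta_m$ are orthonormal, the operators $\pi(\zeta_j\xi^*)$ are contractions with mutually orthogonal ranges. Hence
$$
\Big\|W\sum_j\zeta_j\otimes\lambda_j\Big\|^2\le\sum_j\|\lambda_j\|^2,
$$
so $W$ extends to a contraction on $H\otimes L$. By its definition, $W(z\otimes1)=\pi(z)W$ for all $z\in B(H)$. Taking adjoints gives $(z\otimes1)W^*=W^*\pi(z)$, so $WW^*$ commutes with $\pi(B(H))$.

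Put $c=W^*V$. Then
$$
c^*(\zeta\otimes\lambda)=\Theta(\zeta\xi^*)(\eta\otimes\lambda)\qquad(\zeta\in H,\ \lambda\in L).\tag{8}
$$
The values of $\Theta$ commute with $1\otimes N'$, so by (8) the same is true of $c^*$. Thus $c\in\mathcal R$. Moreover, with $D=(1-WW^*)^{1/2}$,
$$
\Theta(z)-\operatorname{Ad}_c(z)=V^*\pi(z)(1-WW^*)V=(DV)^*\pi(z)(DV).
$$
Hence $\Theta-\operatorname{Ad}_c$ is cp. It follows that $\mathcal C\cup\{c/\sqrt k\}$ is admissible for every integer $k\ge1$. By maximality, all the operators $c/\sqrt k$ belong to $\mathcal C$.

If $c\ne0$, these operators are distinct, and (6) with $z=1$ gives $\sum_{k\ge1}k^{-1}c^*c\le1$. This is impossible, so $c=0$. Since $\xi$ and $\eta$ were arbitrary unit vectors, (8) shows that $\Theta(\zeta\xi^*)=0$ for all $\zeta,\xi$. This proves (7). ∎

## 4. Proof of (b)

The case $u=0$ is trivial, so by scaling we may assume that $\|u\|_{cb}=1$. Then $\Phi=\Phi_u$ is a complete contraction satisfying (4). Put
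$$
H=H_1\oplus H_3,\qquad H\otimes L=K_1\oplus K_3,\qquad\mathcal R=B(H)\overline\otimes N.
$$

**Step 1: a ucp map with corner $\Phi$.** Consider the operator system
$$
\mathcal S=\left\{\begin{pmatrix}R&z\\w^*&T\end{pmatrix}:\ R\in M_1',\ T\in M_3',\ z,w\in B(H_3,H_1)\right\}\subset B(H)
$$
and the unital linear map
$$
\Psi_0\begin{pmatrix}R&z\\w^*&T\end{pmatrix}
=\begin{pmatrix}R\otimes1&\Phi(z)\\\Phi(w)^*&T\otimes1\end{pmatrix}.
$$
By (4), its values commute with $1\otimes N'$, so they lie in $\mathcal R$.

We check that $\Psi_0$ is cp. After permuting rows and columns, a positive $k\times k$ matrix over $\mathcal S$ has the form $\left(\begin{smallmatrix}R&z\\z^*&T\end{smallmatrix}\right)$. Here $R\ge0$, $T\ge0$ and $z$ are $k\times k$ matrices over $M_1'$, $M_3'$ and $B(H_3,H_1)$. By adding $\varepsilon1$ and letting $\varepsilon\downarrow0$, we may assume that $R$ and $T$ are invertible. Positivity of such a block matrix is equivalent to $\|R^{-1/2}zT^{-1/2}\|\le1$. Let $\Phi_k$ denote $\Phi$ applied entrywise. By (4),
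$$
(R\otimes1)^{-1/2}\,\Phi_k(z)\,(T\otimes1)^{-1/2}=\Phi_k\big(R^{-1/2}zT^{-1/2}\big).
$$
The right side is a contraction, so the image matrix is positive.

By Arveson's theorem, $\Psi_0$ extends to a ucp map $B(H)\to B(H\otimes L)$. We now use injectivity, for the only time, to bring its values into $\mathcal R$. Let $E\colon B(L)\to N$ be a ucp projection. An orthonormal basis of $H$ represents operators on $H\otimes L$ as matrices over $B(L)$, and $\mathcal R$ consists of the operators whose entries lie in $N$. Boundedness and positivity of an operator matrix are determined by its finite principal submatrices. So applying $E$ entrywise defines a ucp projection of $B(H\otimes L)$ onto $\mathcal R$. Composing with this projection, we obtain a ucp map
$$
\Psi\colon B(H)\to\mathcal R\quad\text{with}\quad\Psi|_{\mathcal S}=\Psi_0.
$$
Let $(c_i)_{i\in I}$ be the family given by Lemma 2.

**Step 2: the Kraus operators are block diagonal.** Let $p\in M_1'\oplus M_3'$ be a projection, and put $P=p\otimes1$. By (6),
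$$
c_i^*Pc_i\le\Psi(p)=P.
$$
Multiplying on both sides by $1-P$ gives $Pc_i(1-P)=0$. The same argument for $1-p$ gives $(1-P)c_iP=0$. Hence $c_i$ commutes with $P$. A von Neumann algebra is generated by its projections, so $c_i$ commutes with $(M_1'\oplus M_3')\otimes1$. It also commutes with $1\otimes N'$.

Taking $p=1\oplus0$ shows that $c_i$ is block diagonal, and the commutation theorem identifies its blocks:
$$
c_i=\begin{pmatrix}a_i^*&0\\0&b_i\end{pmatrix},\qquad a_i\in M_1\overline\otimes N,\quad b_i\in M_3\overline\otimes N.
$$

**Step 3: the factorization.** By (6) with $z=1$,
$$
\sum_i a_ia_i^*\le1,\qquad\sum_i b_i^*b_i\le1.
$$
So $A=(a_i)$ is a row and $B=(b_i)$ is a column, both of norm at most one.

Let $z\in B(H_3,H_1)$ have rank one. Apply (7) to $\left(\begin{smallmatrix}0&z\\0&0\end{smallmatrix}\right)\in\mathcal S$ and take the upper right corner. Together with (5), this gives
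$$
\Phi_u(z)=\sum_i a_i(z\otimes1)b_i=\Phi_{u_{A,B}}(z).
$$
By (2), $u=u_{A,B}$. Finally, part (a) gives $1=\|u\|_{cb}\le\|A\|\|B\|\le1$. This completes the proof of Theorem 1. ∎

## 5. Two complements

### The symbol form

In [9], each $\varphi\in M_1\overline\otimes M_2^{op}\overline\otimes M_3$, acting on $H_1\otimes L\otimes H_3$, is the symbol of a bilinear map $\tau_\varphi$ with values in $B(H_1,H_3)$. Regarding $y$ as a vector in $L\otimes H_3$, the definition reads
$$
\langle\tau_\varphi(y,x)h,k\rangle=\langle\varphi(h\otimes y),\,x^*\otimes k\rangle\qquad(h\in H_1,\ k\in H_3).
$$
This formula shows that $\tau_\varphi$ determines $\varphi$. It also shows that $\tau_\varphi$ satisfies the modularity identity, since $\varphi$ commutes with $M_1'\otimes N'\otimes M_3'$.

Checking on rank-one $x,y$ gives $\tau_1(y,x)=yx$. By (1), it follows that
$$
\tau_{(a\otimes1)(1\otimes b)}(y,x)=\tau^3_b(y)\,\tau^1_a(x).
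$$
Thus $u_{A,B}$ has symbol $\sum_i(a_i\otimes1)(1\otimes b_i)$. This sum is a row times a column, so it converges weak*.

Theorem 1 now yields [9, Corollary 6.5]. For injective $M_2$, the map $\tau_\varphi$ is completely bounded into $S^1(H_1,H_3)$ if and only if
$$
\varphi=\sum_i(a_i\otimes1)(1\otimes b_i)
$$
for some row $A$ and column $B$. In that case $\|\tau_\varphi\|_{cb}$ is the minimum of $\|A\|\|B\|$ over all such representations.

### Injectivity cannot be dropped

Here we use one further result, due to Haagerup [5, Theorem 2.6]. If $N$ is a non-injective von Neumann algebra and $\mathcal A$ is an infinite-dimensional $C^*$-algebra, then some completely bounded map $\mathcal A\to N$ is not a linear combination of cp maps $\mathcal A\to N$. Sinclair and Smith [12] also used Haagerup's characterization to prove the converse of their theorem.

**Proposition 3.** *Let $H_1=H_3=\ell^2$ and $M_1=M_3=B(\ell^2)$. If $M_2$ is not injective, some completely bounded modular map $u$ is not of the form $u_{A,B}$.*

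**Proof.** Apply Haagerup's theorem to $N=M_2^{op}$ and the algebra of compact operators on $\ell^2$. Extend the resulting map weak* continuously to the bidual. This gives a normal completely bounded map $\theta\colon B(\ell^2)\to N$ that is not a linear combination of cp maps into $N$.

Put $\Phi(z)=1_{\ell^2}\otimes\theta(z)\in B(\ell^2\otimes L)=\Gamma^*$. This map is weak* continuous and completely bounded, so $\Phi=\Phi_u$ for a completely bounded $u$. Since $M_1'=M_3'=\mathbb C1$, condition (4) holds, and $u$ is modular.

Suppose that $u=u_{A,B}$. Polarizing (5) gives
$$
1\otimes\theta(z)=\frac14\sum_{\omega^4=1}\omega\,(B+\omega A^*)^*\,(1_{\ell^2(I)}\otimes z\otimes1_L)\,(B+\omega A^*).
$$
The right side is a linear combination of cp maps with values in $B(\ell^2)\overline\otimes N$. Taking the $(1,1)$ matrix entry expresses $\theta$ as a linear combination of cp maps into $N$, a contradiction. ∎

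Thus the conclusion of Theorem 1(b) holds for all $M_1$ and $M_3$ if and only if $M_2$ is injective.
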